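\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ax}[1]{\mathrm{#1}}
\newcommand{\ZF}{\ax{ZF}}
\newcommand{\AC}{\ax{AC}}
\newcommand{\ACWO}{\ax{AC}_{\ax{WO}}}
\newcommand{\DC}{\ax{DC}}
\newcommand{\PAx}{\ax{PAx}}
\newcommand{\WIC}{\ax{WIC}}
\newcommand{\WISC}{\ax{WISC}}
\newcommand{\SVC}{\ax{SVC}}
\newcommand{\WR}{\ax{WR}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pause}{\medskip\noindent}

\title{Weak reflectivity without the presentation axiom}
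\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small object argument exhibits the models of a regular theory as weakly reflective among all structures. Forssell and Lumsdaine showed that the choice needed for this is measured by the axiom $\WIC$, that every set has a weakly initial cover. They left open whether $\WIC$ is strictly weaker than the presentation axiom, that every set has a projective cover.

We prove that it is, even over $\ZF$. We construct a model in which every set has a weakly initial cover, but only the well-orderable sets have projective covers. In this model weak reflectivity holds for all infinitary regular theories, with arities of any ordinal length, although dependent choice of length $\omega_1$ fails and $\omega$ carries no non-principal ultrafilter.

The restriction to ordinal arities is sharp. Under Blass's axiom of small violations of choice, weak reflectivity for arbitrary set-indexed arities is equivalent to the axiom of choice. Under the same axiom, $\WIC$ lies strictly between full choice and choice for well-ordered families.
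\end{abstract}

\section{Introduction}

A standard way to turn a structure $A$ into a model $W$ of a regular theory is to adjoin witnesses for all instances of the axioms, and to repeat until none is missing. One expects every homomorphism from $A$ to a model to extend to $W$. This is the small object argument in the form of a \emph{weak reflection} \cite[Thm.~4.8]{AR}. To extend a homomorphism, however, one has to select a witness in the target for each witness that was adjoined.

Forssell and Lumsdaine \cite{FL} analysed the choice involved. The existence of functorial weak reflections is equivalent to the axiom of choice. The existence of weak reflections as such is equivalent, over $\ZF$, to a principle $\WIC$ which they introduced for the purpose. This principle follows from the presentation axiom $\PAx$ of Aczel \cite{Aczel78} and Blass \cite{Blass}. They expected the implication to be strict, but left the question open \cite[\S5]{FL}. It was therefore not known whether weak reflectivity is a choice principle in its own right, or just $\PAx$ in another form.

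\pause
Our main result answers this question. In Section~\ref{sec:model} we give a model of $\ZF$ in which $\WIC$ holds and the set of reals has no projective cover. Since the model is classical, the separation holds over IZF and CZF as well.

The model is an increasing union of layers indexed by the rationals, such that a non-empty set in one layer has an element in every strictly later layer. We cover a set $X$ by attaching to each point a label from some later layer. Suppose that another cover of $X$ is given. A label lying beyond that cover suffices by itself to select a point of the relevant fibre. Because the layers are linearly ordered, all the remaining points can be served by one fixed label. So our cover is weakly initial. On the other hand, no function can raise the layer of arbitrarily late points, and this forces all projective sets to be well-orderable.

\pause
Considerably more of the small object argument survives in this model. For theories with infinite arities, the usual proof makes a transfinite sequence of dependent choices, and such sequences are not available here even in length $\omega_1$. In Section~\ref{sec:infinitary} we show that all these theories are weakly reflective nonetheless. The selections are organised by layer instead of by stage, using an embedding of the rationals into a final segment of themselves.

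Section~\ref{sec:svc} shows that this is as far as one can go in a symmetric extension of a model of choice. In any such extension, weak reflectivity for arities that need not be well-orderable implies full choice, and $\WIC$ implies choice for well-ordered families.

\pause
The forcing belongs to the family of models studied by Feferman \cite{Feferman} and Truss \cite{Truss}. Bounded supports in the rationals are familiar from permutation models (cf.\ the model $\mathcal N38$ of \cite{HR}), and Karagila and Schilhan \cite{KS} obtain dependent choice by shifting supports along order automorphisms. The description of a symmetric extension by one set of parameters goes back to Grigorieff \cite{Grigorieff} and Blass \cite{Blass}. The new ingredient is the use of the linear order, and of its self-embeddings, to obtain weak initiality.

After the background in Section~\ref{sec:prelim}, we begin in Section~\ref{sec:warmup} with a simpler model whose layers are not linearly ordered. It satisfies well-ordered choice but not $\WIC$. The main construction does not depend on it.

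\section{Preliminaries}\label{sec:prelim}

Our base theory is $\ZF$ throughout.

\subsection*{Choice principles}

A \emph{cover} of $X$ is a surjection onto $X$. A cover $u\colon Y\to X$ is \emph{weakly initial} if for every cover $v\colon Z\to X$ there is $f\colon Y\to Z$ with $vf=u$. A set is \emph{projective} if each of its covers has a section.

\begin{definition}\leavevmode
\begin{enumerate}
\item $\PAx$: every set is covered by a projective set.
\item $\WIC$: every set has a weakly initial cover.
\item $\WISC$: every set $X$ has a set of covers such that each cover of $X$ receives a map over $X$ from one of them \cite{BM}.
\item $\ACWO$: every ordinal is projective.
\item $\SVC$ (\emph{small violations of choice} \cite{Blass}): there is a set $S$, called a \emph{seed}, such that every non-empty set is covered by $S\times\eta$ for some ordinal $\eta$.
\end{enumerate}
\end{definition}

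We have $\AC\Rightarrow\PAx\Rightarrow\WIC\Rightarrow\WISC+\DC$ \cite[\S5]{FL}, and $\ACWO\Rightarrow\DC$ \cite[Thm.~8.2]{Jech}. Symmetric extensions of models of ZFC satisfy $\SVC$ \cite[Thm.~4.3]{Blass}.

Also, $\SVC$ implies $\WISC$ (cf.\ \cite{Rathjen}). Indeed, given covers $v\colon Z\to X$ and $k\colon S\times\eta\to Z$, let $\xi_x$ be least such that $k[S\times\{\xi_x\}]$ meets $v^{-1}(x)$. Then $\{(x,s)\mid vk(s,\xi_x)=x\}$ covers $X$ and maps to $Z$ over $X$. So the subsets of $X\times S$ that project onto $X$ witness $\WISC$.

\subsection*{Theories}

A theory $\T$ satisfies \emph{weak reflectivity} if every structure $A$ has a homomorphism to a model $W$ of $\T$ through which every homomorphism from $A$ to a model factors. It satisfies \emph{functorial} weak reflectivity if these maps $A\to W$ can be given functorially in $A$. It satisfies \emph{joint} weak reflectivity if every $A$ has a set of homomorphisms to models such that each homomorphism from $A$ to a model factors through one of them.

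\begin{theorem}[Forssell, Lumsdaine {\cite[\S5]{FL}}]\label{thm:FL}
Consider all finitary regular theories.
\begin{enumerate}
\item They satisfy functorial weak reflectivity if and only if $\AC$ holds.
\item They satisfy weak reflectivity if and only if $\WIC$ holds.
\item Assuming $\DC$, they satisfy joint weak reflectivity if and only if $\WISC$ holds.
\end{enumerate}
In each case the forward implication needs only the theory $P(x)\vdash_x\exists y.\,R(x,y)$.
\end{theorem}

The original statement assumes the relation reflection scheme in (2) and relativised dependent choice in (3). The former is provable in $\ZF$, and in its presence the latter is equivalent to $\DC$ \cite{Aczel08}.

\begin{definition}
An \emph{infinitary signature} $\Sigma$ is a set of relation symbols, each with an ordinal as its arity. An \emph{infinitary regular theory} over $\Sigma$ is a set of sequents
\[ \varphi(\x)\vdash_{\x}\exists\y.\,\psi(\x,\y), \]
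where $\x,\y$ are ordinal-indexed tuples of variables, and $\varphi,\psi$ are conjunctions of sets of atomic formulas, possibly including equations. We write $\WR_{\ax{Ord}}$ for the assertion that all such theories satisfy weak reflectivity. We write $\WR_{\ax{Set}}$ for the same assertion when arities and tuples may be indexed by arbitrary sets.
\end{definition}

Neither $\Sigma$ nor the theory is assumed well-orderable. Operations can be represented by their graphs in the usual way. Under $\AC$ the two assertions coincide, and hold by \cite[Thm.~4.8]{AR}.

\subsection*{Symmetric extensions}

We follow Jech \cite[Ch.~5]{Jech}. Fix a countable transitive model $V$ of ZFC; as usual, this is dispensable for relative consistency results. For $I\in V$, we force with finite partial functions $p\colon I\times\omega\to2$. The \emph{indices} of $p$ are the $i\in I$ occurring in its domain. A generic filter $G$ yields reals $c_i\in2^\omega$, with canonical names $\dot c_i$. Adding pointwise modulo $2$, we have $c_i+c_j\notin V$ for $i\neq j$.

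Each of our models is specified by a group $\G\in V$ of automorphisms of the forcing, and a directed family of subsets of $I$, the \emph{supports}. For a support $E$, let $\fix(E)$ consist of the $g\in\G$ that fix every condition with indices in $E$. In both cases these subgroups generate a normal filter. A name is \emph{supported by $E$} if $\fix(E)$ fixes it.

The values of the hereditarily symmetric names form a transitive model $N$ of $\ZF$, with $V\subseteq N\subseteq V[G]$. From now on all names are hereditarily symmetric, and forced statements are interpreted in $N$. For $g\in\G$, the symmetry lemma says that $p\Vdash\varphi(\dot x)$ if and only if $gp\Vdash\varphi(g\dot x)$. We write $\{\dots\}^\bullet$ and $\langle\dot x,\dot y\rangle^\bullet$ for the canonical names of sets and pairs built from given names. These operations commute with $\G$.

The \emph{layer} $N_E$ consists of the values of the names supported by $E$. It contains $V$, but is not in general transitive. We write $N^\gamma$ for the set of elements of $N$ of rank less than $\gamma$.

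\begin{lemma}\label{lem:def}
Any $x\in N$ which is definable in $N$ from parameters in $N_E$ belongs to $N_E$.
\end{lemma}

\begin{proof}
Let $\varphi(z,a)$ define $x$, where $a$ has a name $\dot a$ supported by $E$. Take $\delta$ such that every member of $x$ has a name of rank less than $\delta$. The set of pairs $(p,\dot y)$, with $\dot y$ of rank less than $\delta$ and $p\Vdash\exists z\,(\varphi(z,\dot a)\wedge\dot y\in z)$, is a name for $x$. By the symmetry lemma it is supported by $E$.
\end{proof}

We use this lemma without further mention. In particular, if a function and an argument lie in $N_E$, then so does the value. Hence an ordinal-indexed tuple in $N_E$ has all its entries in $N_E$.

\section{Well-ordered choice without weakly initial covers}\label{sec:warmup}

Take $I=\omega_1^V$. Let $\G$ consist of all permutations of $I$, and let the supports be the countable subsets of $I$, both in the sense of $V$. Call the resulting model $K$, and its layers $K_E$. It is a version of a model of Truss \cite{Truss}, who also verified well-ordered choice; we include that short argument for completeness.

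\begin{lemma}\label{lem:K}
Let $E$ be a support.
\begin{enumerate}
\item If $B$ is an infinite support disjoint from $E$, then every non-empty $Z\in K_E$ meets $K_{E\cup B}$.
\item If $c_i\in K_E$, then $i\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be as in (1). Given a condition $p$ and a support $F$, some $g\in\fix(E)$ sends all members of $F\setminus E$, and all indices of $p$ outside $E$, to members of $B$ that are not indices of $p$. Then $p$ and $gp$ are compatible.

For (1), let $p_0\in G$ force $\dot z\in\dot Z$, where $\dot Z$ is a name for $Z$ supported by $E$, and $\dot z$ is supported by $F$. For any $p\leq p_0$, with $g$ as above, $p\cup gp$ forces $g\dot z\in\dot Z$, and $g\dot z$ is supported by $E\cup B$. So the conditions forcing some name with this support into $\dot Z$ are dense below $p_0$, and $G$ contains one.

For (2), suppose that $i\notin E$ and $p\Vdash\dot x=\dot c_i$, with $\dot x$ supported by $E$. Take $F=\{i\}$, and take $B$ not containing $i$. Then $p\cup gp$ forces $\dot c_i=\dot c_{g(i)}$ although $g(i)\neq i$, which is impossible.
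\end{proof}

\begin{proposition}\label{prop:K}
The model $K$ satisfies $\SVC$ and $\ACWO$, but not $\WIC$.
\end{proposition}

\begin{proof}
Being a symmetric extension, $K$ satisfies $\SVC$. Let $(Z_\alpha)_{\alpha<\lambda}\in K_E$ be a family of non-empty sets, and take $B$ as in Lemma~\ref{lem:K}. Each $Z_\alpha$ meets $K_{E\cup B}$. So there is a sequence $(\dot x_\xi)_{\xi<\eta}\in V$ of names supported by $E\cup B$ whose values meet every $Z_\alpha$. The sequence of values belongs to $K$, and taking the first value in each $Z_\alpha$ gives a choice function.

For a support $E$, put $x_E=\{c_i\mid i\in E\}\in K_E$. The sets $C=\{c_i\mid i\in I\}$ and $X=\{x_E\mid E\text{ a support}\}$ have $\G$-invariant names. Suppose that $u\colon Y\to X$ is weakly initial, with $u\in K_E$. Fix an infinite support $B$ disjoint from $E$, and consider the cover
\[ Z=\{(x,c)\in X\times C\mid c\notin x\cup x_{E\cup B}\}\longrightarrow X. \]
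There is a map $f\colon Y\to Z$ over $X$. It lies in $K_{E\cup B\cup F}$ for some support $F$ disjoint from $E\cup B$.

The fibre $u^{-1}(x_F)$ is a non-empty member of $K_{E\cup F}$, so it has an element $y\in K_{E\cup B\cup F}$. Then $f(y)=(x_F,c_i)$ lies in the same layer, whence $i\in E\cup B\cup F$ by Lemma~\ref{lem:K}. This contradicts the definition of $Z$.
\end{proof}

The obstruction is that the point $x_F$ can account for all of the support of $f$ beyond $E\cup B$, while its fibre has an element that needs only $B$ in addition. We remove it by arranging that a support which reaches beyond another one contains it.

\section{Weakly initial covers without projective covers}\label{sec:model}

\begin{definition}
Take $I=\Q$. Let $\G$ consist of the pairs $g=(\pi,\varepsilon)\in V$, where $\pi$ is an order automorphism of $\Q$ and $\varepsilon\colon\Q\times\omega\to2$, acting by
\[ (gp)(\pi(i),n)=p(i,n)+\varepsilon(i,n)\pmod 2. \]
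We write $g(i)$ for $\pi(i)$. The supports are the intervals $(-\infty,q]$ for $q\in\Q$, and we abbreviate such an interval to $q$. For the rest of the paper, $N$ is the resulting model and $N_q$ are its layers.
\end{definition}

We have $g\fix(q)g^{-1}=\fix(g(q))$. So the filter is normal, and if $\dot x$ is supported by $q$, then $g\dot x$ is supported by $g(q)$. The layers increase with $q$, and their union is $N$.

\begin{lemma}\label{lem:dense}
Let $q<q'$.
\begin{enumerate}
\item Every non-empty $Z\in N_q$ meets $N_{q'}$.
\item $c_{q'}\notin N_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a condition and $r$ a rational. Choose $q''\in(q,q')$ below every index of $p$ that exceeds $q$. Choose $r'$ above $q$, $r$ and all indices of $p$. There is $g=(\pi,0)\in\fix(q)$ with $g(r')=q''$, and then $g(r)<q'$. Moreover, $g$ moves the indices of $p$ above $q$ into $(q,q'']$, where $p$ has no indices. So $p$ and $gp$ are compatible.

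For (1), let $p_0\in G$ force $\dot z\in\dot Z$, where $\dot Z$ is a name for $Z$ supported by $q$, and $\dot z$ is supported by $r$. For $p\leq p_0$ and $g$ as above, $p\cup gp$ forces $g\dot z\in\dot Z$, and $g\dot z$ is supported by $q'$. By density, some condition in $G$ forces a name supported by $q'$ into $\dot Z$.

For (2), suppose $p\Vdash\dot x=\dot c_{q'}$ with $\dot x$ supported by $q$, and take $r=q'$. Then $p\cup gp$ forces $\dot c_{q'}=\dot c_{g(q')}$, although $g(q')<q'$.
\end{proof}

The indexing of the layers by $\Q$ is not available inside $N$. Our next task is to find a substitute which is.

\begin{definition}
Let $\dot s$ be the canonical name for $(c_i)_{i\leq0}$. For $g=(\pi,\varepsilon)\in\G$, let $s_g$ be the value of $g\dot s$, so that
\[ s_g=\bigl(c_{\pi(i)}+\varepsilon(i,-)\bigr)_{i\leq0}. \]
The set of \emph{labels} is $S=\{s_g\mid g\in\G\}$, and the \emph{height} of $s_g$ is $e(s_g)=g(0)$. For $x\in N$ and $s\in S$, we write $x\prec s$ if $x\in N_q$ for some $q<e(s)$.
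\end{definition}

Since $c_i+c_j\notin V$ for $i\neq j$, the label $s_g$ determines the restrictions of $\pi$ and $\varepsilon$ to indices $i\leq0$. Thus $s_g=s_{g'}$ if and only if $g^{-1}g'\in\fix(0)$. In particular $e$ is a well-defined surjection $S\to\Q$ in $V[G]$.

The name $g\dot s$ is supported by $g(0)$, while $c_{e(s)}$ is definable from $s$ and a parameter in $V$. So by Lemma~\ref{lem:dense},
\begin{equation}\label{eq:height}
s\in N_q\iff e(s)\leq q.
\end{equation}
Hence, for labels, $s'\prec s$ just means $e(s')<e(s)$. Both $S$ and this relation on it have $\G$-invariant names, so they lie in every layer.

\begin{lemma}\label{lem:select}
For each ordinal $\gamma$ there are an ordinal $\eta$ and a function $h$ on $\eta\times S$, lying in every layer, such that for all $s\in S$,
\[ N_{e(s)}\cap N^\gamma\subseteq h[\eta\times\{s\}]\subseteq N_{e(s)}. \]
Consequently:
\begin{enumerate}
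\item If $X\in N_r$, then $X\cap N_q$ belongs to $N_{\max(q,r)}$ and is well-orderable in $N$.
\item The restriction of $\prec$ to $N^\gamma\times S$ lies in every layer.
\item There is a partial function $\ch_\gamma$ on $S\times N^{\gamma+1}$, lying in every layer, such that $\ch_\gamma(s,Z)\in Z$ whenever it is defined, and it is defined whenever $Z$ is non-empty and $Z\prec s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ so large that, for every $q$, each member of $N_q\cap N^\gamma$ has a name of rank less than $\delta$ supported by $q$. In $V$, enumerate the names of rank less than $\delta$ supported by $0$ as $(\dot x_\xi)_{\xi<\eta}$. Let $h$ be the value of the $\G$-invariant name
\[ \bigl\{\langle\langle\check\xi,g\dot s\rangle^\bullet,\,g\dot x_\xi\rangle^\bullet\bigm|\xi<\eta,\ g\in\G\bigr\}^\bullet. \]
If $s_g=s_{g'}$, then $g^{-1}g'\in\fix(0)$, and so $g\dot x_\xi=g'\dot x_\xi$. Thus $h$ is a function. The name $g\dot x_\xi$ is supported by $g(0)$, which gives the second inclusion. Conversely, if $\dot x$ has rank less than $\delta$ and is supported by $g(0)$, then $g^{-1}\dot x$ is one of the $\dot x_\xi$. This gives the first.

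For (1), take $\gamma$ with $X\subseteq N^\gamma$, and a label $s$ of height $q$. Then $X\cap N_q=X\cap h[\eta\times\{s\}]$. For (2), an element $x\in N^\gamma$ satisfies $x\prec s$ exactly when $x\in h[\eta\times\{s'\}]$ for some label $s'\prec s$. For (3), let $\ch_\gamma(s,Z)$ be $h(\xi,s)$ for the least $\xi$ such that $h(\xi,s)\in Z$. If $Z$ is non-empty and $Z\prec s$, such a $\xi$ exists by Lemma~\ref{lem:dense}.
\end{proof}

\begin{theorem}\label{thm:wic}
In $N$, every set $X$ has a weakly initial cover, namely the projection from
\[ \widetilde X=\{(x,s)\in X\times S\mid x\prec s\}. \]
\end{theorem}

\begin{proof}
The set $\widetilde X$ belongs to $N$ by Lemma~\ref{lem:select}(2). It covers $X$, since each $x$ lies in some layer and there are labels of every height.

Let $v\colon Z\to X$ be a cover in $N$, say $v\in N_r$ and $Z\subseteq N^\gamma$. Fix a label $t$ with $e(t)>r$. For $s\in S$, put $s^+=t$ if $s\prec t$, and $s^+=s$ otherwise. The map $s\mapsto s^+$ belongs to $N$, and $e(s^+)=\max(e(s),e(t))$.

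If $(x,s)\in\widetilde X$, then $x\in N_q$ for some $q<e(s)$. The fibre $v^{-1}(x)$ lies in $N_{\max(q,r)}$, and $\max(q,r)<e(s^+)$. So
\[ f(x,s)=\ch_\gamma\bigl(s^+,v^{-1}(x)\bigr) \]
is defined. This gives a map $\widetilde X\to Z$ over $X$, belonging to $N$.
\end{proof}

\begin{theorem}\label{thm:proj}
The following hold in $N$.
\begin{enumerate}
\item A set is projective if and only if it is well-orderable.
\item The set $2^\omega$ is not well-orderable, and has no projective cover.
\item Dependent choice of length $\omega_1$ fails.
\item There is no non-principal ultrafilter on $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $(Z_\alpha)_{\alpha<\lambda}\in N_q$ is a family of non-empty sets and $e(s)>q$, then $\alpha\mapsto\ch_\gamma(s,Z_\alpha)$ is a choice function for large enough $\gamma$. So well-orderable sets are projective.

Conversely, let $P$ be projective. A section of $\widetilde P\to P$ gives $k\colon P\to S$ with $x\prec k(x)$ for all $x$. Say $k\in N_r$. For $x\in P$, take $q<e(k(x))$ with $x\in N_q$. Then $k(x)\in N_{\max(q,r)}$, so \eqref{eq:height} gives
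\[ q<e(k(x))\leq\max(q,r). \]
Hence $q<r$. Thus $P\subseteq N_r$, and $P$ is well-orderable by Lemma~\ref{lem:select}(1).

(2) An enumeration of $2^\omega$ by an ordinal would lie in some $N_q$, and so would all reals, contrary to Lemma~\ref{lem:dense}(2). A set covered by a well-orderable set is well-orderable, so the second claim follows from (1).

(3) Any ordinal-indexed sequence of labels in $N$ has all its entries in one layer, so it has a strict upper bound for $\prec$. Dependent choice of length $\omega_1$ would therefore give a $\prec$-increasing $\omega_1$-sequence. Composing with $e$, we would obtain an injection $\omega_1^V\to\Q$ in $V[G]$. This is impossible, as the forcing is countable.

(4) This is Feferman's argument \cite{Feferman}. Suppose that $p$ forces $\dot U$ to be such an ultrafilter, where $\dot U$ is supported by $q$. Fix $i>q$, and extend $p$ to decide whether $\dot c_i\in\dot U$, viewing reals as subsets of $\omega$. Let $g$ flip the values at exactly those $(i,n)$ outside the domain of $p$. It fixes $p$ and $\dot U$, so $p$ makes the same decision about $g\dot c_i$. But $g\dot c_i$ names a finite modification of the complement of $c_i$, a contradiction.
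\end{proof}

\begin{corollary}\label{cor:main}
(Meta-theorem.) If $\ZF$ is consistent, then $\ZF+\WIC$ does not prove $\PAx$. Consequently $\WIC$ does not imply $\PAx$ over IZF or CZF either. \qed
\end{corollary}

\section{Reflectivity for infinitary theories}\label{sec:infinitary}

By Theorems~\ref{thm:FL} and~\ref{thm:wic}, all finitary regular theories satisfy weak reflectivity in $N$. The proof of that implication adjoins witnesses in $\omega$ stages, and extends a homomorphism one stage at a time by dependent choice. In $N$, each use of Theorem~\ref{thm:wic} calls for a new label $t$ beyond the map built so far, and we cannot continue in this way for $\omega_1$ stages.

Instead we make room for all the selections at once. The map $s\mapsto s^+$ merges all low labels into one. The following replacement moves them beyond a given layer while keeping their heights apart. Write $S_q=\{s\in S\mid e(s)\leq q\}$.

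\begin{lemma}\label{lem:shift}
For every $r\in\Q$, there are a strictly increasing $\theta\colon\Q\to\Q$ in $V$ and a function $\sigma\colon S\to S$ in $N$ such that, for all $q\in\Q$ and $s\in S$:
\begin{enumerate}
\item $\theta(q)\geq\max(q,r)$;
\item $e(\sigma(s))=\theta(e(s))$;
\item $\sigma{\restriction}S_q\in N_{\theta(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta(q)=q$ for $q\geq r+1$, and $\theta(r+1-d)=r+1/(1+d)$ for $d\geq0$. This is strictly increasing, and (1) holds because $1/(1+d)\geq1-d$.

For $g\in\G$, put $g^*=g$ if $g(0)\geq r+1$. Otherwise let $g^*=(\pi,0)$, where $\pi$ is translation by $\theta(g(0))$. Set $\sigma(s_g)=s_{g^*}$. This is well defined and satisfies (2). The restriction $\sigma{\restriction}S_q$ has the name
\[ \{\langle g\dot s,g^*\dot s\rangle^\bullet\mid g\in\G,\ g(0)\leq q\}^\bullet. \]
Each pair displayed is supported by $\theta(q)$, since $g(0)\leq g^*(0)=\theta(g(0))\leq\theta(q)$. This gives (3). Finally, $\sigma$ is the identity outside $S_{r+1}$, so $\sigma\in N$.
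\end{proof}

As in \cite[\S4]{FL}, we treat theories without equality first.

\begin{proposition}\label{prop:eqfree}
(In $N$; $\T$ infinitary regular and equality-free.) The theory $\T$ satisfies weak reflectivity.
\end{proposition}

\begin{proof}
Let $A$ be a structure for the signature $\Sigma$ of $\T$. Fix a limit ordinal $\rho$ with $\Sigma,\T,A,S\in N^\rho$. Fix also a cardinal $\lambda$ that is regular in $V[G]$ and exceeds the cardinality of $N^\rho$ there.

\pause
\emph{The construction.} We define an increasing chain of structures $(W_\alpha)_{\alpha\leq\lambda}$. Let $W_0$ be a copy of $A$, whose elements are the one-term sequences $\langle x\rangle$ for $x\in A$. A \emph{cell} of $W_\alpha$ is a triple $(\tau,a,s)$ consisting of
\begin{itemize}
\item an axiom $\tau=(\varphi(\x)\vdash_\x\exists\y.\,\psi(\x,\y))$ of $\T$;
\item a tuple $a\in N$ of elements of $W_\alpha$ with $W_\alpha\models\varphi(a)$;
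\item a label $s$ with $(\tau,a)\prec s$.
\end{itemize}
Its \emph{witness} is the tuple $b$ with entries $b_j=\langle\tau,a,s,j\rangle$, where $j$ ranges over the indices of $\y$. Obtain $W_{\alpha+1}$ from $W_\alpha$ by adding, for every cell, the entries of its witness $b$ and the atomic facts making up $\psi(a,b)$. Take unions at limit stages, and put $W=W_\lambda$.

By induction, the elements of $W_\alpha$ have rank less than $\rho+\omega\cdot(\alpha+1)$. So the recursion uses only the restriction of $\prec$ to $N^\lambda\times S$. By Lemma~\ref{lem:select}(2), it takes place in $N$. There is a homomorphism $A\to W$ given by $x\mapsto\langle x\rangle$.

\pause
\emph{The structure $W$ is a model in $N$.} Let $\tau$ be an axiom as above, and let $a\in N$ be a tuple with $W\models\varphi(a)$. In $V[G]$, there are fewer than $\lambda$ entries of $a$ and conjuncts of $\varphi$. So $W_\alpha\models\varphi(a)$ for some $\alpha<\lambda$. The pair $(\tau,a)$ lies in some layer, so $(\tau,a)\prec s$ for some label $s$. The witness of the cell $(\tau,a,s)$ satisfies $\psi(a,b)$.

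\pause
\emph{Extending a homomorphism.} Let $m\colon A\to M$ be a homomorphism to a model, in $N$. Choose $r$ with $W,M,m\in N_r$, and take $\theta,\sigma$ from Lemma~\ref{lem:shift}. For an axiom $\tau$ as above and a tuple $u\in M^{\x}$, put
\[ Z(\tau,u)=\{v\in M^{\y}\mid M\models\psi(u,v)\}, \]
computed in $N$. Take $\gamma$ such that all these sets are contained in $N^\gamma$. Working in $N$, define a partial function $f$ from $W$ to $M$ by recursion on rank:
\begin{equation}\label{eq:rec}
f\langle x\rangle=m(x),\qquad
f\langle\tau,a,s,j\rangle=\Bigl(\ch_\gamma\bigl(\sigma(s),Z(\tau,f\circ a)\bigr)\Bigr)_j.
\end{equation}
The second value is left undefined unless $f$ is defined on all entries of $a$ and the indicated value of $\ch_\gamma$ exists.

We claim that, for every $q$,
\begin{equation}\label{eq:local}
f{\restriction}(W\cap N_q)\in N_{\theta(q)}.
\end{equation}
Suppose $\langle\tau,a,s,j\rangle\in W\cap N_q$. Then $s\in S_q$ by \eqref{eq:height}. Also $a\in N_q$, and since $a$ is indexed by an ordinal, all its entries lie in $W\cap N_q$. Therefore the recursion \eqref{eq:rec} can be carried out on $W\cap N_q$ alone, using only $\sigma{\restriction}S_q$. So $f{\restriction}(W\cap N_q)$ is definable in $N$ from
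\[ W\cap N_q,\quad \sigma{\restriction}S_q,\quad M,\quad m,\quad \ch_\gamma. \]
All of these lie in $N_{\theta(q)}$, by Lemmas~\ref{lem:select} and~\ref{lem:shift}. This proves the claim.

Now we show by induction on $\alpha$ that $f$ is defined on all of $W_\alpha$ and is a homomorphism $W_\alpha\to M$. Only the successor step needs an argument. Let $(\tau,a,s)$ be a cell of $W_\alpha$, with witness $b$. By the inductive hypothesis, $f\circ a$ is defined and $M\models\varphi(f\circ a)$. As $M$ is a model, $Z(\tau,f\circ a)$ is non-empty.

Choose $q<e(s)$ with $(\tau,a)\in N_q$. The entries of $a$ lie in $W\cap N_q$, so \eqref{eq:local} shows that $f\circ a$, and hence $Z(\tau,f\circ a)$, lies in $N_{\theta(q)}$. Since $\theta$ is strictly increasing,
\[ \theta(q)<\theta(e(s))=e(\sigma(s)). \]
Thus $Z(\tau,f\circ a)\prec\sigma(s)$, and the value of $\ch_\gamma$ in \eqref{eq:rec} exists. So $f$ is defined on the entries of $b$, and $M\models\psi(f\circ a,f\circ b)$. This accounts for every element and fact added in $W_{\alpha+1}$.

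Hence $f\colon W\to M$ is a homomorphism in $N$ extending $m$.
\end{proof}

\begin{theorem}\label{thm:inf}
The model $N$ satisfies $\WR_{\ax{Ord}}$.
\end{theorem}

\begin{proof}
Work in $N$, and let $\T$ be an infinitary regular theory over $\Sigma$. Add a binary symbol $E$ to the signature. Form $\T'$ by replacing equality with $E$ throughout $\T$, and adding the axioms of an equivalence relation together with
\[ R(\x)\wedge\textstyle\bigwedge_iE(x_i,x'_i)\vdash_{\x,\x'}R(\x')\qquad(R\in\Sigma). \]
Regard $\Sigma$-structures as structures for the larger signature by interpreting $E$ as equality. Then models of $\T$ are models of $\T'$.

Given $A$, Proposition~\ref{prop:eqfree} provides a weak reflection $A\to W$ into a model of $\T'$. Give $W/E$ the images of the relations of $W$. By the added axioms, an atomic formula holds of the image of a tuple exactly when its translation holds of the tuple. Every ordinal-indexed tuple in $W/E$ lifts to $W$, since ordinals are projective by Theorem~\ref{thm:proj}. So $W/E$ is a model of $\T$.

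Any homomorphism from $A$ to a model of $\T$ extends to $W$. The extension identifies $E$-related elements, and so factors through $W/E$.
\end{proof}

\section{Reflectivity and small violations of choice}\label{sec:svc}

It remains to see how much room there is on either side of these results. We return to $\ZF$, and assume $\SVC$ with seed $S$. As in \cite{Blass,RS}, this lets us reduce choice problems to subsets of $S$. We combine that reduction with a pigeonhole principle.

\begin{lemma}\label{lem:pigeon}
For every ordinal $\lambda$ there is an ordinal $\Lambda$ with the following property. For any family $(S_i)_{i<\Lambda}$ of non-empty subsets of $S$, there are $s\in S$ and $J\subseteq\Lambda$ of order type $\lambda$ such that $s\in S_i$ for all $i\in J$.
\end{lemma}

\begin{proof}
Take $\Lambda$ admitting no injection into $\mathcal P(S\times\lambda)$. Put $J_s=\{i<\Lambda\mid s\in S_i\}$. If every $J_s$ had order type less than $\lambda$, then sending $(s,\xi)$ to the $\xi$th element of $J_s$ would be a partial surjection from $S\times\lambda$ onto $\Lambda$. Taking fibres would give a forbidden injection.
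\end{proof}

\begin{proposition}\label{prop:acwo}
(Assuming $\SVC$.) $\WIC$ implies $\ACWO$.
\end{proposition}

\begin{proof}
Let $(Z_\alpha)_{\alpha<\lambda}$ be a family of non-empty sets, and take $\Lambda$ from Lemma~\ref{lem:pigeon}. Let $u\colon Y\to\Lambda$ be a weakly initial cover, and $k\colon S\times\eta\to Y$ a cover. For $i<\Lambda$, let $\xi_i$ be least such that
\[ S_i=\{s\in S\mid uk(s,\xi_i)=i\} \]
is non-empty. We obtain $s\in S$ and an increasing sequence $(i_\alpha)_{\alpha<\lambda}$ with $s\in S_{i_\alpha}$ for all $\alpha$.

Consider the cover of $\Lambda$ with a copy of $Z_\alpha$ as its fibre over $i_\alpha$, and singletons elsewhere. Let $f$ be a map from $Y$ to this cover, over $\Lambda$. Then $\alpha\mapsto fk(s,\xi_{i_\alpha})$ is a choice function for the family.
\end{proof}

\begin{scholium}
Weak reflectivity for finitary regular theories fails in $L(\mathbb R)$ whenever that model has no injection $\omega_1\to\mathbb R$. In particular, it fails in the $L(\mathbb R)$ of Solovay's model \cite{Solovay}.
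\end{scholium}

\begin{proof}
The model $L(\mathbb R)$ satisfies $\SVC$ with seed $\mathbb R$. Under $\ACWO$ we could choose a real coding each countable ordinal. Now apply Proposition~\ref{prop:acwo} and Theorem~\ref{thm:FL}.
\end{proof}

The proof of \eqref{eq:local} used the fact that tuples are indexed by ordinals. The next result shows that this cannot be avoided.

\begin{proposition}\label{prop:set}
(Assuming $\SVC$.) $\WR_{\ax{Set}}$ implies $\AC$.
\end{proposition}

\begin{proof}
It suffices to well-order the seed $S$. Let $\lambda$ be an ordinal admitting no injection into $S$, and take $\Lambda$ from Lemma~\ref{lem:pigeon}. Consider the theory with one relation symbol $R$ and one axiom
\[ \top\vdash_\x\exists y.\,R(\x,y), \]
where $\x$ is indexed by $S\times\Lambda$. Let $W$ be a weak reflection of the one-point structure in which $R$ is empty. Then $W$ has an element $w_0$, and has a homomorphism to every non-empty model. Fix a cover $k\colon S\times\eta\to W$.

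By recursion on $i<\Lambda$, we define tuples $a_i\in W^{S\times\Lambda}$ and ordinals $\xi_i<\eta$. Put
\[ a_i(s,j)=\begin{cases}k(s,\xi_j)&\text{if }j<i,\\ w_0&\text{otherwise.}\end{cases} \]
Let $\xi_i$ be least such that $S_i=\{s\in S\mid W\models R(a_i,k(s,\xi_i))\}$ is non-empty. It exists since $W$ is a model. Take $s^*\in S$ and $J\subseteq\Lambda$ as in Lemma~\ref{lem:pigeon}.

Suppose that $S$ is not well-orderable. Define a structure $M$ with domain $S$ by
\[ M\models R(v,y)\iff y\notin\{v(s^*,j)\mid j<\Lambda\}. \]
This is a model, since no ordinal covers $S$. So there is a homomorphism $f\colon W\to M$. For $j<i$ in $J$, we have $M\models R(f\circ a_i,fk(s^*,\xi_i))$, and therefore
\[ fk(s^*,\xi_i)\neq f(a_i(s^*,j))=fk(s^*,\xi_j). \]
Thus $J$ injects into $S$, contrary to the choice of $\lambda$.
\end{proof}

For comparison, we record that $\PAx$ also collapses to $\AC$ in this setting. The diagonal argument may well be folklore; Kihara \cite{Kihara} proves a related statement for atomic toposes.

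\begin{proposition}\label{prop:pax}
(Assuming $\SVC$.) $\PAx$ implies $\AC$.
\end{proposition}

\begin{proof}
A projective set $P$ covering $S$ is itself a seed, so there is a cover $k\colon P\times\eta\to P^P$. Suppose that $P$ is not well-orderable. By projectivity there is $d\colon P\to P$ with $d(x)\notin\{k(x,\xi)(x)\mid\xi<\eta\}$ for all $x$. Writing $d=k(x,\xi)$ and evaluating at $x$ gives a contradiction. So $P$ is a well-orderable seed, and $\AC$ follows.
\end{proof}

We can now state the overall picture.

\begin{theorem}\leavevmode
\begin{enumerate}
\item Over $\ZF+\SVC$,
\[ \AC\iff\PAx\iff\WR_{\ax{Set}}\implies\WR_{\ax{Ord}}\implies\WIC\implies\ACWO. \]
\item (Meta-theorem.) If $\ZF$ is consistent, then even over $\ZF+\SVC$, the principle $\WR_{\ax{Ord}}$ does not imply $\PAx$, and $\ACWO$ does not imply $\WIC$.
\item (Meta-theorem.) If $\ZF$ is consistent, then functorial weak reflectivity, weak reflectivity and joint weak reflectivity for finitary regular theories are pairwise inequivalent over $\ZF+\DC$.
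\end{enumerate}
\end{theorem}

\begin{proof}
For (1), $\AC$ implies $\PAx$ and $\WR_{\ax{Set}}$, and the converses are Propositions~\ref{prop:pax} and~\ref{prop:set}. The principle $\WR_{\ax{Ord}}$ is a special case of $\WR_{\ax{Set}}$, and implies $\WIC$ by Theorem~\ref{thm:FL}. The last implication is Proposition~\ref{prop:acwo}.

For (2), use the model $N$ with Theorems~\ref{thm:proj} and~\ref{thm:inf}, and the model $K$ with Proposition~\ref{prop:K}.

For (3), both models satisfy $\DC$, since they satisfy $\ACWO$. In $N$ we have $\WIC$ without $\AC$, and in $K$ we have $\WISC$ without $\WIC$. The result follows from Theorem~\ref{thm:FL}.
\end{proof}

One implication in (1) is left undecided: we do not know whether $\WIC$ implies $\WR_{\ax{Ord}}$.

\end{document}
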